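\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Bar}{\mathrm{Bar}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

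\title[Planar loops and Temperley--Lieb cohomology rings]{Explicit models for planar loops and the cohomology rings of even Temperley--Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Boyde, Randal-Williams and Sroka proved that the dga of planar loops is weakly equivalent to a small tensor algebra. We give a closed formula for such an equivalence and determine the action of both reflections. We then show that the same small complex, with a simple coproduct, models the bar coalgebra of the Temperley--Lieb algebra, and so computes its cohomology ring. These results hold for every even number of strands, every ground ring and every parameter. In the same generality we calculate all of the homology groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a commutative ring $R$, an element $a\in R$ and an integer $n\geq1$. The Temperley--Lieb algebra $\TL_{2n}=\TL_{2n}(R,a)$ acts on $R$, with every diagram other than the identity acting as zero. Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS} expressed $\Tor^{\TL_{2n}}_*(R,R)$ in terms of a differential graded algebra $L(2n)=L(2n;R,a)$, the dga of planar loops. Their main theorem says that there exists a weak equivalence to $L(2n)$ from
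\[
M(2n)=(T_R[x_1,x_3,\dots,x_{2n-1}],d),
\]
where $|x_i|=i$ and
\[
dx_1=a,\qquad dx_{2k-1}=\sum_{\substack{i+j=k\\ i,j>0}}\binom{k}{i}x_{2i-1}x_{2j-1}\quad(k>1).
\]
They asked for diagrams representing the generators, for the action of the two reflections on the model, and for the algebra $\Ext^*_{\TL_{2n}}(R,R)$ \cite[Questions 1.4--1.6]{BBRS}. The goal of this paper is to strengthen their theorem so that it answers all three questions.

\subsection{Generators for the dga of planar loops}

A basis element of $L(2n)_q$ is a word $D_0|D_1|\cdots|D_q$ of Temperley--Lieb diagrams which fit together to form closed loops, each of the $q$ bars carrying $2n$ nodes. The differential is the alternating sum of the ways to remove a bar, and the product is juxtaposition. We enlarge $L(2n)$ to a dga $L^+(2n)$ by allowing each bar to carry any of $2,4,\dots,2n$ nodes.

A \emph{schedule} on $\{1,\dots,l\}$ is an ordering $w=w_1\cdots w_{2l}$ of the symbols $o_1,c_1,\dots,o_l,c_l$ in which each $o_i$ precedes $c_i$. Its sign $\sgn(w)$ is taken relative to $o_1c_1\cdots o_lc_l$. A schedule describes $l$ ovals lying one above another: reading from left to right, the $i$-th oval opens at $o_i$ and closes at $c_i$. Each letter thereby becomes a diagram with a single cup. We call $w$ \emph{connected} if some oval is open between any two consecutive letters, and write $\Sch_l$ for the set of connected schedules.

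Write $\eps$ for a bar, so that $\eps^j$ stands for $j$ bars separated by identity diagrams, and let $\Cat_j=\frac1{j+1}\binom{2j}{j}$. For $1\leq k\leq n$ define an element of $L^+(2n)_{2k-1}$ by
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_{2k-1}=\sum_{l=1}^k\frac{k!}{l!}\,a^{k-l}
&\sum_{j_1+\dots+j_{2l-1}=k-l}\Cat_{j_1}\cdots\Cat_{j_{2l-1}}\\
&\quad\cdot\sum_{w\in\Sch_l}\sgn(w)\,
w_1\eps^{2j_1+1}w_2\cdots\eps^{2j_{2l-1}+1}w_{2l},
\end{split}
\end{equation}
where all $j_i\geq0$. When $a=0$ this is simply $\sum_{w\in\Sch_k}\sgn(w)\,w_1|\cdots|w_{2k}$. For example, $\Phi_1=o_1|c_1$ is a single loop, and
\[
\Phi_3=(o_1|o_2-o_2|o_1)\,|\,(c_2|c_1-c_1|c_2)+2a\cdot o_1|\id|\id|c_1.
\]

\begin{theorem}\label{thm:main}
The assignment $\varphi(x_{2k-1})=\Phi_{2k-1}$ and the inclusion define weak equivalences of differential graded $R$-algebras
\[
M(2n)\xrightarrow{\ \varphi\ }L^+(2n)\longleftarrow L(2n).
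\]
Both commute strictly with the two reflections, where on $M(2n)$ the top-to-bottom reflection acts as the identity, and the left-to-right reflection acts as the graded anti-automorphism with $x_{2k-1}\mapsto(-1)^{k-1}x_{2k-1}$.
\end{theorem}

Inserting zigzags at the short bars gives a retraction of dgas $\rho\colon L^+(2n)\to L(2n)$ (Lemma~\ref{lem:retract}). Thus $\rho\varphi\colon M(2n)\to L(2n)$ is a weak equivalence given by a closed formula. The retraction itself need not be equivariant.

\subsection{The cohomology rings of Temperley--Lieb algebras}

Let $s$ be a symbol of degree $2n-1$, and put
\[
C(2n)=R\oplus sM(2n),\qquad d(sg)=-s\,dg.
\]
We make this a coaugmented dg coalgebra by cutting words at the top generator $x=x_{2n-1}$. That is, for $g_1,\dots,g_q\in M(2n-2)$, where $M(0)=R$, the reduced coproduct is
\begin{equation}\label{eq:coproduct}
\bar\Delta(sg_1xg_2\cdots xg_q)=\sum_{j=1}^{q-1}(sg_1x\cdots xg_j)\otimes(sg_{j+1}x\cdots xg_q).
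\end{equation}
The dual dga $E(2n)=\Hom_R(C(2n),R)$ is a tensor algebra, with one generator of cohomological degree $|g|+2n-1$ for each word $g$ in $x_1,\dots,x_{2n-3}$.

\begin{theorem}\label{thm:coalgebra}
There is a zigzag of weak equivalences of dg coalgebras between $C(2n)$ and the normalised bar construction $\Bar(R,\TL_{2n},R)$. It induces an isomorphism of graded $R$-algebras
\[
\Ext^*_{\TL_{2n}(R,a)}(R,R)\cong H^*(E(2n)).
\]
\end{theorem}

Forgetting the coproduct recovers \cite[Theorem 1.3]{BBRS}. The first statement below confirms the presentation suggested after \cite[Question 1.6]{BBRS}. The others show how differently the ring behaves in small characteristic.

\begin{corollary}\label{cor:ext}
Write $\Ext^*=\Ext^*_{\TL_{2n}(R,a)}(R,R)$.
\begin{enumerate}
\item[(a)] Suppose that $n!\in(R/a)^\times$. If $a$ is not a zerodivisor then
\[
\Ext^*\cong R[\beta]/(a\beta),\qquad|\beta|=2n.
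\]
For arbitrary $a$ and $n\geq2$, the algebra $\Ext^*$ is the cohomology of $R[\xi,\beta]/(\xi^2)$, where $|\xi|=2n-1$, $d\xi=a\beta$ and $d\beta=0$.
\end{enumerate}
In the remaining parts $R$ is a field of characteristic $p>0$, and $a=0$.
\begin{enumerate}
\item[(b)] If $n=p^r$ with $r\geq0$, then $\Ext^*$ is the free associative algebra on the dual of $\Sigma^{2n-1}H_*(M(2n-2))$.
\item[(c)] The algebra $\Ext^*$ is finitely generated if and only if $n<p$.
\item[(d)] If $p\mid n+1$ and $n>p$, then every product of two classes of positive degree is zero. In all other cases $\Ext^{2n}$ contains a class which is not nilpotent.
\end{enumerate}
\end{corollary}

\subsection{The homology groups}

The closed formulas in \cite{BBRS} need $n!$ to be invertible modulo $a$, or $n=2$, or $n$ to equal the characteristic. We remove these restrictions. For a prime $p$, write $n=\sum_{i=0}^rn_ip^i$ in base $p$, with $n_r\neq0$. Let $N_i$ be the least multiple of $p^i$ greater than $n$, and let
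\[
\I=\{\,0\leq i<r: n_i\neq p-1\,\}.
\]
For $i\in\I$ let $\lambda_i$ be the distance from $i$ to the next element of $\I\cup\{r\}$. Define power series in $t$ by $F_i=\prod_{j=i+1}^r(1+t^{2p^j-1})/(1-t^{2p^j-2})$ and
\begin{align*}
V_1&=t^{2N_r-2}+\sum_{i\in\I}(t^{2N_i-2}+t^{2N_{i+1}-3})F_i,& P_1&=\frac{F_0}{1-V_1},\\
V_e&=t^{2n}+(1+t)\sum_{i\in\I,\ \lambda_i\geq e}t^{2N_{i+1}-3},& P_e&=\frac1{1-V_e}\qquad(e\geq2).
\end{align*}
Let $K(a)$ and $K(a,p^e)$ denote Koszul complexes over $R$, starting in degree $0$.

\begin{theorem}\label{thm:homology}
For every $(R,a)$ and $n\geq1$ there is a chain homotopy equivalence
\[
L(2n;R,a)\simeq\bigoplus_{j\geq0}\Sigma^{2nj}K(a)\ \oplus\ \bigoplus_{p\leq n}\ \bigoplus_{e\geq1,\,j\geq0}\Sigma^jK(a,p^e)^{\oplus m_j(p^e)},
\]
where $\sum_jm_j(p^e)t^j=(P_e-P_{e+1})/(1+t)$.
\end{theorem}

Shifting by $2n-1$ gives $\Tor^{\TL_{2n}}_*(R,R)$ in all positive degrees. Over a field of characteristic $p$ with $a=0$, the Poincar\'e series of $\Tor$ is $1+t^{2n-1}(1+t)P_1$. Over $(\Z,0)$ and for $p\leq n$, the $p$-torsion has exponent exactly $p^\lambda$, where $\lambda$ is the largest of $1$ and the $\lambda_i$. For instance, $\Tor_{24}^{\TL_{12}(\Z,0)}(\Z,\Z)$ has a summand $\Z/4$.

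\subsection{Connection to previous works}

The homology of Temperley--Lieb algebras was first studied by Boyd and Hepworth \cite{BH}, and Sroka \cite{Sroka} proved that it vanishes in positive degrees for an odd number of strands. The dgas $L(2n)$ and $M(2n)$, the existence of an equivalence between them, and the link with truncated divided power algebras are due to \cite{BBRS}. Boyde \cite{Boyde} treated the generators and the reflections when $2n=4$.

Our proof does not assume the main theorem of \cite{BBRS}. It does use the complex of innermost cups from \cite{Sroka,BBRS}, and $\rho$ is a variant of the hook map of \cite{BBRS}. Treating a bar as a contracting homotopy is Drinfeld's construction of dg quotients \cite{Drinfeld}; see \cite{BCL} for derived quotients of algebras by idempotents.

Theorem~\ref{thm:homology} has a close topological predecessor. The truncated divided power algebra is the cohomology ring of the James stage $J_n(S^2)$. Selick \cite{Selick} calculated the mod $p$ homology of the spaces $\Omega J_n(S^{2m})$ for odd $p$, finding exponential growth and higher torsion. We therefore claim no novelty for the odd-primary calculation at $a=0$. Our argument covers all primes and all $(R,a)$ at once. It uses Tate's resolution \cite{Tate} and an integral form of the Golod-type constructions of Shamash and Levin \cite{Shamash,Levin}.

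\subsection{A remaining question}

Theorem~\ref{thm:coalgebra} always describes $\Ext^*$ as the cohomology of an explicit dga of finite type, but we extract generators and relations only in the cases listed in Corollary~\ref{cor:ext}. By part (c), a general presentation has to be infinite.

\begin{question}
Find a presentation of $\Ext^*_{\TL_{2n}(\mathbb F_p,0)}(\mathbb F_p,\mathbb F_p)$ when $n>p$ is not a power of $p$ and $p\nmid n+1$.
\end{question}

\subsection{Overview}

Section~\ref{sec:loops} defines $L^+(2n)$ and calculates the differential of \eqref{eq:Phi}. Section~\ref{sec:models} deduces Theorems~\ref{thm:main} and~\ref{thm:coalgebra} from one technical result, Theorem~\ref{thm:technical}. Section~\ref{sec:calc} proves Theorem~\ref{thm:homology} and Corollary~\ref{cor:ext}, and Section~\ref{sec:cups} proves the technical result.

A weak equivalence means a quasi-isomorphism. Between bounded below complexes of free modules these are chain homotopy equivalences, so they are preserved by tensor products and duals. We use this without further comment.

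\section{The Temperley--Lieb category and loops of varying height}\label{sec:loops}

\subsection{Adjoining bars}

Let $\TL(l,m)$ be the free $R$-module on planar diagrams with $l$ nodes on the left and $m$ on the right, numbered upwards. We only use even $l$ and $m$. Composition $\TL(k,l)\otimes\TL(l,m)\to\TL(k,m)$ is written from left to right, and replaces each closed loop by $a$. A \emph{right cup} is an arc joining two right-hand nodes, and it is \emph{innermost} if these are adjacent. Let $R_k\in\TL(2m,2m+2)$ be the diagram whose only cup joins the right-hand nodes $k$ and $k+1$, and let $L_k$ be its mirror image.

For $m\geq1$ we have $R_1L_2=\id_{2m}$. Hence for $1\leq m\leq n$ we may fix diagrams
\begin{equation}\label{eq:retract}
\iota_m\in\TL(2m,2n),\quad\pi_m\in\TL(2n,2m),\qquad\iota_m\pi_m=\id_{2m},
\end{equation}
for example $\iota_m=R_1\cdots R_1$ and $\pi_m=L_2\cdots L_2$. We take $\iota_n=\pi_n=\id$.

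\begin{definition}
For a finite set $S$ of positive integers, let $\D_S$ be the dg category obtained from $\TL$ by freely adjoining, for each $m\in S$, an endomorphism $\eps_m$ of the object $2m$ with $|\eps_m|=1$ and $d\eps_m=\id_{2m}$. Write $\D_n=\D_{\{1,\dots,n\}}$, so that $\D_0=\TL$, and set
\[
L(2n)=\D_{\{n\}}(0,0),\qquad L^+(2n)=\D_n(0,0).
\]
\end{definition}

The morphisms of degree $q$ have a basis of composable words $D_0\eps D_1\cdots\eps D_q=D_0|D_1|\cdots|D_q$ in diagrams, where we omit the subscript of $\eps$ when it is determined by its position. The Leibniz rule gives
\[
d(D_0|\cdots|D_q)=\sum_{i=0}^{q-1}(-1)^iD_0|\cdots|D_iD_{i+1}|\cdots|D_q,
\]
so $L(2n)$ is the dga of \cite{BBRS}.

\begin{lemma}\label{lem:retract}
The inclusion $L(2n)\to L^+(2n)$ is a weak equivalence. The substitution $\eps_m\mapsto\iota_m\eps_n\pi_m$ defines a map of dgas $\rho$ which is left inverse to it.
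\end{lemma}

\begin{proof}
The second claim holds because $d(\iota_m\eps_n\pi_m)=\id_{2m}$. For the first, adjoin the $\eps_m$ one at a time. Suppose that $n\in S$, and that $1\leq m<n$ with $m\notin S$. Then $\D_{S\cup\{m\}}$ is obtained from $\D_S$ by freely adjoining the cycle $\eps_m-\iota_m\eps_n\pi_m$. As a complex, $\D_{S\cup\{m\}}(0,0)$ is therefore
\[
\D_S(0,0)\oplus\bigoplus_{q\geq1}\Sigma^q\,\D_S(0,2m)\otimes\D_S(2m,2m)^{\otimes(q-1)}\otimes\D_S(2m,0).
\]
The complex $\D_S(0,2m)$ is contractible, since $\id_{2m}$ is a boundary in $\D_S$.
\end{proof}

Given any single loop pinned by one bar of height $2n$, cutting open an outermost cup on each side gives a pair $\iota_1,\pi_1$ as in \eqref{eq:retract}. So we may arrange that $\rho(\Phi_1)$ is the element $\Phi$ of \cite{BBRS}.

\subsection{The elements $\Phi_{2k-1}$}

Schedules make sense on any finite ordered set of indices. Formally, the letter $o_i$ denotes $R_{2j+1}$ and the letter $c_i$ denotes $L_{2j+1}$, where $j$ is the number of indices less than $i$ which are open at that point. These diagrams depend only on the relative order of the indices. Two adjacent letters with different indices have the same composite in either order, and $o_ic_i=a\cdot\id$.

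\begin{proposition}\label{prop:differential}
The assignment $x_{2k-1}\mapsto\Phi_{2k-1}$ defines a map of dgas $\varphi\colon M(2n)\to L^+(2n)$.
\end{proposition}

\begin{proof}
It suffices to work over $\Z[a]$, and hence over $\mathbb Q[a]$. Adjoin a central variable $t$ of degree $0$ with $t^{n+1}=0$. At each of the objects $2,\dots,2n$ put
\[
h=\sum_{j\geq0}\Cat_j\,(at)^j\eps^{2j+1}.
\]
We have $d(\eps^{2j+1})=\eps^{2j}$, so the recursion $\Cat_{j+1}=\sum_i\Cat_i\Cat_{j-i}$ gives
\begin{equation}\label{eq:dh}
dh=\id+at\,h^2.
\end{equation}
For $w\in\Sch_l$ let $\langle w\rangle=w_1hw_2\cdots hw_{2l}$, and let $\langle w\rangle_j$ be the same word with its $j$-th $h$ replaced by $h^2$. Put
\[
Y_l=\sum_{w\in\Sch_l}\sgn(w)\langle w\rangle,\qquad
Y_l'=\sum_{w\in\Sch_l}\sgn(w)\sum_{j=1}^{2l-1}(-1)^{j-1}\langle w\rangle_j.
\]
Formula \eqref{eq:Phi} says that
\[
Y:=\sum_{l=1}^n\frac{t^l}{l!}Y_l=\sum_{k=1}^n\frac{t^k}{k!}\Phi_{2k-1},
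\]
so we must prove that $dY=at+Y^2$.

By \eqref{eq:dh}, $dY_l$ is the sum of $atY_l'$ and one term for each pair $(w,j)$. That term is obtained by deleting the $j$-th $h$ from $\langle w\rangle$, and has sign $(-1)^{j-1}\sgn(w)$. In particular $dY_1=a+atY_1'$. For $l\geq2$ the pairs are of three kinds.

\emph{The letters $w_j,w_{j+1}$ are $o_i,c_i$.} Connectedness forces $1<j<2l-1$. Removing these letters leaves a connected schedule $\bar w$ of the same sign, and the term is $(-1)^{j-1}\sgn(\bar w)\,a\langle\bar w\rangle_{j-1}$. Every choice of $i$, of $\bar w$, and of a gap in $\bar w$ occurs once. These terms sum to $-laY'_{l-1}$.

\emph{The letters have different indices, and exchanging them gives a connected schedule $w'$.} Then the terms of $(w,j)$ and $(w',j)$ cancel.

\emph{The letters have different indices, and $w'$ is not connected.} The only gap of $w'$ in which nothing is open is then the $j$-th. So $j$ is even, and $w'=w^1w^2$ for connected schedules $w^1,w^2$ on complementary nonempty sets of indices. Since $\sgn(w)=-\sgn(w^1)\sgn(w^2)$, the term is $\sgn(w^1)\sgn(w^2)\langle w^1\rangle\langle w^2\rangle$. Conversely, exchanging the two letters at the junction of any such $w^1w^2$ gives a connected schedule. There are $\binom li$ choices for an index set of $w^1$ of size $i$.

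Altogether, for $l\geq2$,
\[
dY_l=atY'_l-laY'_{l-1}+\sum_{i=1}^{l-1}\binom liY_iY_{l-i}.
\]
On multiplying by $t^l/l!$ and summing, the primed terms telescope to zero, leaving $dY=at+Y^2$.
\end{proof}

\subsection{Reflections}

Top-to-bottom reflection of diagrams defines an automorphism $\sigma_\updownarrow$ of $\D_S$ fixing each $\eps_m$. Left-to-right reflection $D\mapsto D^*$ defines a graded anti-automorphism fixing each $\eps_m$, namely
\[
\sigma_\leftrightarrow(D_0|\cdots|D_q)=(-1)^{q(q-1)/2}D_q^*|\cdots|D_0^*.
\]
It satisfies $\sigma_\leftrightarrow(gg')=(-1)^{|g||g'|}\sigma_\leftrightarrow(g')\sigma_\leftrightarrow(g)$. Both reflections commute with $d$, and both preserve $L(2n)\subset L^+(2n)$.

\begin{lemma}\label{lem:reflections}
We have $\sigma_\updownarrow\Phi_{2k-1}=\Phi_{2k-1}$ and $\sigma_\leftrightarrow\Phi_{2k-1}=(-1)^{k-1}\Phi_{2k-1}$.
\end{lemma}

\begin{proof}
The first reflection acts on $\Sch_l$ by the relabelling $i\mapsto l+1-i$, which is an even permutation of the letters. The second reverses the word and exchanges each $o_i$ with $c_i$, and each of these operations has sign $(-1)^l$. So both reflections permute the words in \eqref{eq:Phi} and preserve their coefficients. Finally, $(-1)^{q(q-1)/2}=(-1)^{k-1}$ for $q=2k-1$.
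\end{proof}

\section{Explicit small models}\label{sec:models}

In this section $\D=\D_{n-1}$, so that the tallest bar is not allowed. Put
\[
\Lambda=\D(0,0)=L^+(2n-2),\qquad B=\D(2n,2n).
\]
Then $B_0=\TL_{2n}$. The basis elements of $B$ other than the identity are those which factor through an object smaller than $2n$. They span a dg ideal $\bar B$ with $B=R\oplus\bar B$. Define elements of degree $n-1$ by
\begin{align*}
u&=\sum_{\gamma\in\mathfrak S_n}\sgn(\gamma)\,o_{\gamma(1)}|\cdots|o_{\gamma(n)}\in\D(0,2n),\\
v&=\sum_{\gamma\in\mathfrak S_n}\sgn(\gamma)\,c_{\gamma(n)}|\cdots|c_{\gamma(1)}\in\D(2n,0).
\end{align*}
They are cycles, because letters with different indices commute. A word in $\Phi_{2n-1}$ contains $\eps_n$ exactly when $l=n$ and all ovals open before any closes. As $o_1\cdots o_nc_n\cdots c_1$ has sign $+1$, we obtain
\begin{equation}\label{eq:top}
\Phi_{2n-1}=u\eps_nv+\Psi\qquad\text{with }\Psi\in\Lambda.
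\end{equation}

Both models rest on the following result, whose proof is deferred to Section~\ref{sec:cups}.

\begin{theorem}\label{thm:technical}
The maps $g\mapsto gu$, $g\mapsto vg$ and $g\mapsto vgu$ induce isomorphisms from $H_j(\Lambda)$ to
\[
H_{j+n-1}(\D(0,2n)),\qquad H_{j+n-1}(\D(2n,0)),\qquad H_{j+2n-2}(\bar B)
\]
respectively, for all $j\in\Z$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:retract} and~\ref{lem:reflections} and Proposition~\ref{prop:differential}, it remains to show that $\varphi$ is a weak equivalence. We use induction, starting from $M(0)=R=L^+(0)$.

Let $\Lambda'=\Lambda*T_R[x]$, where $|x|=2n-1$ and $dx=(-1)^{n-1}uv=d(u\eps_nv)$. By \eqref{eq:top}, $\varphi$ factors into maps of dgas
\[
M(2n)\xrightarrow{\ \psi\ }\Lambda'\xrightarrow{\ \chi\ }L^+(2n),\qquad\psi(x_{2n-1})=x+\Psi,\quad\chi(x)=u\eps_nv.
\]
Here $\psi$ restricts to the weak equivalence $M(2n-2)\to\Lambda$, and $\chi$ is the inclusion on $\Lambda$. Filter the three dgas by the number of occurrences of $x_{2n-1}$, $x$ and $\eps_n$ respectively. These filtrations are finite in each degree.

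On the $q$-th graded piece, $\psi$ is a shift of $M(2n-2)^{\otimes(q+1)}\to\Lambda^{\otimes(q+1)}$. So $\psi$ is a weak equivalence.

Cutting words at each $\eps_n$ identifies $L^+(2n)$ with the cone of the composition map from the unnormalised bar construction $\Bar(\D(0,2n),B,\D(2n,0))$ to $\Lambda$. Normalising it, that is, dividing by the words containing $\eps_n^2$, does not change the homology. After doing so, $\chi$ is the identity on the $0$-th graded piece. On the $q$-th piece for $q\geq1$ it is, up to shifts and signs,
\begin{align*}
\Lambda^{\otimes(q+1)}&\longrightarrow\D(0,2n)\otimes\bar B^{\otimes(q-1)}\otimes\D(2n,0),\\
g_0\otimes\cdots\otimes g_q&\longmapsto g_0u\otimes vg_1u\otimes\cdots\otimes vg_{q-1}u\otimes vg_q.
\end{align*}
This is a tensor product of weak equivalences by Theorem~\ref{thm:technical}. So $\chi$ is a weak equivalence too. \qed

\subsection{Proof of Theorem~\ref{thm:coalgebra}}

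Formula \eqref{eq:coproduct} makes $C(2n)$ the tensor coalgebra on $sM(2n-2)$. The coproduct commutes with $d$, because $dx_{2n-1}$ does not involve $x_{2n-1}$, and $s$ and $x_{2n-1}$ are both odd. The same formula makes $C'=R\oplus s\Lambda'$ a dg coalgebra. We construct weak equivalences of dg coalgebras
\begin{equation}\label{eq:zigzag}
C(2n)\longrightarrow C'\longrightarrow\Bar(R,B,R)\longleftarrow\Bar(R,\TL_{2n},R).
\end{equation}

The first is $sg\mapsto s\psi(g)$. It preserves the coproduct, because $\psi(M(2n-2))\subset\Lambda$ and $\psi(x_{2n-1})-x\in\Lambda$. We have just shown that $\psi$ is a weak equivalence.

For the second, define $f\colon\Lambda\to\bar B$ by $f(g)=(-1)^{(n-1)(|g|+1)}vgu$. This map has even degree $2n-2$, and satisfies
\begin{equation}\label{eq:f}
df(g)=f(dg),\qquad f(g)f(g')=f(g\cdot dx\cdot g').
\end{equation}
Consider the coalgebra map
\[
sg_1xg_2\cdots xg_q\longmapsto[f(g_1),\dots,f(g_q)]\in(\Sigma\bar B)^{\otimes q}.
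\]
With $\eta_j=\sum_{i\leq j}(|b_i|+1)$, the bar differential is
\[
d[b_1,\dots,b_q]=-\sum_{j=1}^q(-1)^{\eta_{j-1}}[\dots,db_j,\dots]+\sum_{j=1}^{q-1}(-1)^{\eta_j}[\dots,b_jb_{j+1},\dots].
\]
By \eqref{eq:f}, the first sum matches the terms of the differential of $C'$ in which $d$ hits some $g_j$, and the second matches those in which it hits an $x$. So our map is a chain map. Filtering by $q$ and applying Theorem~\ref{thm:technical} shows that it is a weak equivalence.

The last map is induced by the inclusion $A=\TL_{2n}\subset B$. For $q>0$, the left $A$-module $B_q$ is a direct sum of modules $\TL(2n,2m)$ with $1\leq m<n$. By \eqref{eq:retract} such a module is isomorphic to $A\pi_m\iota_m$, and $\pi_m\iota_m$ is an idempotent in the augmentation ideal. It is therefore projective, and is killed by $R\otimes_A-$. It follows that the augmentation $R\otimes_A^{\mathbb L}B\to R$ is an equivalence of right $B$-modules. Applying $-\otimes_B^{\mathbb L}R$ shows that $R\otimes^{\mathbb L}_AR\to R\otimes_B^{\mathbb L}R$ is an equivalence, as required.

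Dualising \eqref{eq:zigzag} gives weak equivalences of dgas. As $A$ is free over $R$, the dual of $\Bar(R,A,R)$ computes $\Ext_A^*(R,R)$ with its Yoneda product. \qed

\section{Calculations using the models}\label{sec:calc}

\subsection{Splitting off the parameter}

Let $T=T_\Z[x_1,\dots,x_{2n-1}]$. Over $\Z[a]$ the differential of the model is $d_0+a\partial$, where $\partial$ is the odd derivation of $T$ sending $x_1$ to $1$ and the other generators to $0$. From $d^2=0$ we get $\partial^2=0$ and $d_0\partial+\partial d_0=0$. Hence $W=(\ker\partial,d_0)$ is a complex of finitely generated free abelian groups.

\begin{lemma}\label{lem:split}
There is an isomorphism of complexes $M(2n;R,a)\cong K(a)\otimes_\Z W$.
\end{lemma}

\begin{proof}
The identity $g=\partial(x_1g)+x_1\partial g$ shows that $T=W\oplus x_1W$. For $g\in W$ we have $dg=d_0g$ and $d(x_1g)=ag-x_1d_0g$.
\end{proof}

\subsection{Truncated divided power algebras}

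We now determine $W$ at a prime $p$. Let $\OO=\Z_{(p)}$, and let $A_n=\Gamma_\OO[y]/(y^{[m]}:m>n)$, with $y^{[m]}$ in degree $0$ and \emph{weight} $m$. As observed in \cite{BBRS}, $M(2n;\OO,0)$ is the weightwise dual of $\Bar(\OO,A_n,\OO)$, with $x_{2m-1}$ dual to $y^{[m]}$. Weight $m$ and bar degree $j$ correspond to degree $2m-j$ in the model. Accordingly, we record an element of weight $m$ and degree $j$ by the monomial $t^{2m-j}$.

A complex $Z$ of $\OO$-modules which is finite free in each weight is a direct sum of shifts of $\OO$ and of complexes $\OO\xrightarrow{p^k}\OO$. For $e\geq1$ let $\PP_e(Z)$ be the series recording the generator of each summand $\OO$, and both generators of each summand with $k\geq e$. This is the Poincar\'e series of the $e$-th Bockstein page. It is homotopy invariant and multiplicative under tensor products.

Let $r$, $N_i$, $\I$ and $\lambda_i$ be as in the introduction. Define $y_i\in\mathbb Q[y]$, of weight $p^i$, by $y_0=y$ and $y_{i+1}=y_i^p/p$. Let $Q$ be the $\OO$-subalgebra generated by $y_0,\dots,y_r$, and $Q_+$ its ideal of positive weight. Write each $m\geq0$ as $\sum_{i\leq r}m_ip^i$, with $0\leq m_i<p$ for $i<r$ and $m_r\geq0$, and put $z_m=\prod y_i^{m_i}$. The $z_m$ are linearly independent, and the relations $y_{i-1}^p=py_i$ reduce every monomial to a multiple of one of them. So they form a basis of $Q$, and these relations present $Q$.

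Let $I_N\subset Q$ be the ideal spanned by the $z_m$ with $m\geq N$, and let $I=I_{n+1}$. For $m<p^{r+1}$, Legendre's formula shows that $z_m$ is a unit multiple of $y^m/m!$. Thus $A_n=Q/I$.

We use the following theorem of Tate \cite[Theorem 4]{Tate}. Suppose that $(y_i)$ and $(f_j)$ are regular sequences in a commutative Noetherian ring $S$, with $f_j=\sum_ic_{ji}y_i$. Adjoin to $S/(f_j)$ exterior variables $\tau_i$ of degree $1$ with $d\tau_i=y_i$, and divided power variables $\omega_j$ of degree $2$ with $d\omega_j=\sum_ic_{ji}\tau_i$. The result is a free resolution of $S/(y_i)$ over $S/(f_j)$.

Taken in decreasing order of $i$, each of our relations is monic in a new variable, so they form a regular sequence. We obtain a $Q$-free resolution of $\OO$:
\[
X=Q\langle\tau_0,\dots,\tau_r,\omega_1,\dots,\omega_r\rangle,\qquad d\tau_j=y_j,\quad d\omega_j=y_{j-1}^{p-1}\tau_{j-1}-p\tau_j.
\]
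Both $\tau_j$ and $\omega_j$ have weight $p^j$. Let $\Omega_j=\OO\langle\tau_j,\omega_j\rangle$, with $d\tau_j=0$ and $d\omega_j=-p\tau_j$. Since $d\omega_j^{[k]}=-p\tau_j\omega_j^{[k-1]}$, we have
\begin{equation}\label{eq:Omega}
\PP_1(\Omega_{i+1}\otimes\dots\otimes\Omega_r)=F_i,\qquad\PP_e(\Omega_j)=1\quad(e\geq2).
\end{equation}

\begin{lemma}\label{lem:golod}
There is a weight-preserving chain homotopy equivalence
\[
\Bar(\OO,A_n,\OO)\simeq\OO\{1,\tau_0\}\otimes\Omega_1\otimes\dots\otimes\Omega_r\otimes\bigoplus_{q\geq0}(\Sigma^2IX)^{\otimes q}.
\]
If $n>p^r$, then up to homotopy the map induced by $A_n\to A_{n-1}$ corresponds to the one induced by $I_{n+1}\subset I_n$.
\end{lemma}

\begin{proof}
We have $I=y_rJ$, where $J=I_{n+1-p^r}\subset Q_+$, and $y_r$ is not a zerodivisor on $X$. Let $U=\OO\oplus\Sigma IX$ be the trivial square-zero extension, and define a unital map
\[
\kappa\colon U\to X/IX,\qquad\kappa(\Sigma(y_r\zeta))=\tau_r\zeta\quad(\zeta\in JX).
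\]
It is a chain map since $d(\tau_r\zeta)=y_r\zeta-\tau_rd\zeta$, and it is multiplicative since $\tau_r^2=0$. In weight $0$ it is an isomorphism. In positive weights $X$ is acyclic, and $\kappa$ induces the inverse of the connecting isomorphism $H_{j+1}(X/IX)\to H_j(IX)$. So $\kappa$ is a weak equivalence of dgas.

Consequently $\Bar(X/IX,U,\OO)\simeq\Bar(U,U,\OO)\simeq\OO$, and the first of these normalised bar constructions is a free resolution of $\OO$ over $A_n$. Apply $\OO\otimes_{A_n}-$ to it. As $J\subset Q_+$, the part of the differential coming from the action of $\Sigma IX$ on $X/IX$ becomes zero. Products in $\Sigma IX$ are also zero. What remains is the tensor product of the complexes $\OO\otimes_QX$ and $\bigoplus_q(\Sigma^2IX)^{\otimes q}$, as claimed.

If $n>p^r$ then $n-1$ has the same $Q$ and $X$, and $\kappa$ is natural for $I_{n+1}\subset I_n$. This gives a map of resolutions over $A_n\to A_{n-1}$, proving the last statement.
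\end{proof}

\begin{lemma}\label{lem:ideal}
Each inclusion $I_{N_{i+1}}X\subset I_{N_i}X$ with $0\leq i<r$ is injective on mod $p$ homology. Moreover $\PP_e(\Sigma^2IX)=V_e$ for all $e\geq1$.
\end{lemma}

\begin{proof}
Consider the filtration $I=I_{N_0}\supset\dots\supset I_{N_r}$. Its last term is free on $z_{N_r}=y_r^{n_r+1}$, so $I_{N_r}X\simeq\OO\{z_{N_r}\}$. We have $N_{i+1}-N_i=b_ip^i$ with $b_i=p-1-n_i$, so the nonzero quotients are indexed by $\I$.

Let $i\in\I$. The lowest variable in $z_{N_i}$ is $y_i$, with exponent $p-b_i$. So $z_{N_i}z_m=z_{N_i+m}$ for $m<b_ip^i$, and multiplication by $z_{N_i}$ identifies $I_{N_i}/I_{N_{i+1}}$ with
\[
Q/I_{b_ip^i}=Q_i/(y_i^{b_i}),\qquad\text{where }Q_i=\OO[y_0,\dots,y_i]\subset Q.
\]
Both $y_i^{p-1}$ and the $y_j$ with $j>i$ vanish in this ring. Its tensor product with $X$ therefore splits as the tensor product of $\Omega_{i+1},\dots,\Omega_r$ and a Tate complex computing $\Tor^{Q_i}(Q_i/(y_i^{b_i}),\OO)$. As $y_i^{b_i}$ is not a zerodivisor, this $\Tor$ is free on $1$ and $y_i^{b_i-1}\tau_i$. Hence
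\begin{equation}\label{eq:piece}
I_{N_i}X/I_{N_{i+1}}X\simeq z_{N_i}\cdot\OO\{1,y_i^{b_i-1}\tau_i\}\otimes\Omega_{i+1}\otimes\dots\otimes\Omega_r.
\end{equation}

Modulo $p$, the complex $X$ and its filtration are multigraded by the exponents of $y_0,\dots,y_r$, where $\tau_j$ counts as $y_j$ and $\omega_j$ as $y_{j-1}^p$. For every class in the mod $p$ homology of \eqref{eq:piece}, the first nonzero exponent is that of $y_i$. For the last term of the filtration it is that of $y_r$. Different pieces thus have homology in disjoint multidegrees, so all connecting maps vanish mod $p$. This proves the injectivity, and by \eqref{eq:Omega} it gives the formula for $e=1$.

The resulting short exact sequences in mod $p$ homology commute with the first Bockstein. The Bockstein homology of each piece lies in degrees $0$ and $1$, so the same is true for $IX$. Hence the summands $\OO\xrightarrow{p^k}\OO$ of $IX$ with $k\geq2$ lie in degrees $1$ and $0$, and can be read off from $H_0(IX)=I/Q_+I$. Also $I\otimes\mathbb Q$ is free over $\mathbb Q[y]$ on $y^{n+1}$, so there is exactly one summand $\OO$, in degree $0$ and weight $n+1$.

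The module $I/Q_+I$ is generated by $z_{n+1}$ and the $z_m$ with $m=N_{i+1}$ and $i\in\I$, and these have distinct weights. For such an $m$ we have $m=N_{i+\lambda_i}$, so the lowest variable in $z_m$ is $y_{i+\lambda_i}$. Since $m-(n+1)=\sum_{l\leq i}b_lp^l$ lies in $[p^i,p^{i+1})$, the weight $m$ part of $Q_+I$ is spanned by
\[
y_jz_{m-p^j}=p^{i+\lambda_i-j}z_m\qquad(0\leq j\leq i).
\]
So $z_m$ has order $p^{\lambda_i}$. After double suspension, its summand contributes $t^{2m-2}+t^{2m-3}$ to $\PP_e$ when $e\leq\lambda_i$. This gives the formula for $e\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
By Lemmas~\ref{lem:golod} and~\ref{lem:ideal} and \eqref{eq:Omega}, the $e$-th Bockstein page of $M(2n;\OO,0)$ has Poincar\'e series $(1+t)P_e$. By Lemma~\ref{lem:split}, that of $W$ has series $P_e$. For large $e$ this is $1/(1-t^{2n})$, which gives the ranks of $H_*(W)$. A summand $\Z/p^e$ of $H_j(W)$ contributes $t^j(1+t)$ to $P_1,\dots,P_e$ and nothing to later pages, so there are $m_j(p^e)$ of them. If $p>n$ then $r=0$ and all $P_e$ agree, so there is no $p$-torsion.

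Thus $W$ is homotopy equivalent to the sum of the complexes $\Sigma^{2nj}\Z$ and of $m_j(p^e)$ copies of each $\Sigma^j(\Z\xrightarrow{p^e}\Z)$. Now apply Lemma~\ref{lem:split} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Part (a) of Corollary~\ref{cor:ext}}

Let $\xi,\beta\in E(2n)$ be dual to $s$ and $sx_1$. Then $d\xi=\pm a\beta$, and $d\beta=0$ because $d(x_1^2)=0$. If $n!$ or $n+1$ is invertible in $R$, we may define
\[
\alpha_n=\sum_{\substack{i+j=n+1\\i,j>0}}\frac{n!}{i!\,j!}\,x_{2i-1}x_{2j-1}\in M(2n)_{2n}.
\]
This is a cycle, because over $\mathbb Q[a]$ it equals $\frac1{n+1}dx_{2n+1}$. Up to a scalar it is the cycle used in \cite{BBRS} to represent a Massey product. The words $x_{2n-1}x_1$ and $x_1x_{2n-1}$ have coefficient $1$ in $\alpha_n$. By \eqref{eq:coproduct}, $\xi\beta^j$ is dual to $s(x_{2n-1}x_1)^j$, while $\beta^{j+1}$ is dual to $sx_1(x_{2n-1}x_1)^j$ and $\beta\xi$ is dual to $sx_1x_{2n-1}$. Therefore
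\begin{equation}\label{eq:pairing}
\langle\xi\beta^j,s\alpha_n^j\rangle=\langle\beta^{j+1},sx_1\alpha_n^j\rangle=\langle\beta\xi,s\alpha_n\rangle=1.
\end{equation}

\begin{proof}[Proof of (a)]
By Lemma~\ref{lem:split}, the positive-degree part of $\Ext^*$ is killed by $a$. The same holds for the algebras we wish to compare it with. Since $n!$ is a unit modulo $a$, these parts are unchanged by the flat base change $R\to R[1/n!]$. So we may assume that $n!\in R^\times$.

We showed above that $H_*(W[1/n!])$ is free of rank one in each degree $2nj$, and zero otherwise. The cycle $\alpha_n^j$ lies in $W[1/n!]$. It generates the homology, since by \eqref{eq:pairing} a $d_0$-cocycle takes the value $1$ on it. By Lemma~\ref{lem:split}, the inclusion of the subcomplex $M'\subset M(2n)$ spanned by the $\alpha_n^j$ and $x_1\alpha_n^j$ is a weak equivalence.

Hence restriction $E(2n)\to R\oplus\Hom_R(sM',R)$ is a weak equivalence. By \eqref{eq:pairing} it is an isomorphism on the subcomplex spanned by the $\beta^j$ and $\xi\beta^j$. It follows that its kernel is acyclic, and that
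\[
\Ext^*=R\oplus\bigoplus_{j\geq1}(R/a)\,\beta^j\oplus\bigoplus_{j\geq0}\operatorname{Ann}(a)\,\xi\beta^j.
\]
If $\operatorname{Ann}(a)=0$ this is $R[\beta]/(a\beta)$.

Now let $n\geq2$. The kernel contains $\xi^2$, because $sM'$ is zero in degree $4n-2$, and it contains $\xi\beta-\beta\xi$ by \eqref{eq:pairing}. For $c\in\operatorname{Ann}(a)$, the cocycles $c\xi^2$ and $c(\xi\beta-\beta\xi)$ are therefore coboundaries. So the classes $[c\xi]$ commute with $\beta$, and the product of any two of them is zero. This is the stated ring structure.
\end{proof}

\subsection{Parts (b)--(d) of Corollary~\ref{cor:ext}}

Here $R$ is a field of characteristic $p$ and $a=0$. By \eqref{eq:coproduct}, a product of two cochains of positive degree vanishes on $sM(2n-2)$.

\begin{proof}[Proof of (b)]
If $n=p^r$ then $dx_{2n-1}=0$. So $E(2n)$ is the tensor algebra on the dual of the complex $sM(2n-2)$, and the K\"unneth theorem applies.
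\end{proof}

\begin{proof}[Proof of (c)]
If $n<p$, use (a) for $n\geq2$ and (b) for $n=1$. Suppose that $n\geq p$. Sending $x_{2k-1}$ to zero for $k\geq p$ defines a retraction of dgas $M(2n)\to M(2p-2)$, because $p$ divides $\binom{i+j}{i}$ when $i,j<p\leq i+j$. By \eqref{eq:pairing} for $p-1$, the cycles $\alpha_{p-1}^j$ are nonzero in $H_*(M(2p-2))$, and hence in $H_*(M(2n))$. They lie in $M(2n-2)$, so a cohomology class which is nonzero on $s\alpha_{p-1}^j$ is indecomposable. Thus there are indecomposables in infinitely many degrees.
\end{proof}

\begin{proof}[Proof of (d)]
If $p\nmid n+1$ or $n<p$, then $\alpha_n$ is defined. The $sx_1\alpha_n^j$ are cycles, so by \eqref{eq:pairing} no power of $\beta$ is zero in cohomology.

Otherwise $p\mid n+1$ and $n>p$, so $r\geq1$ and $n>p^r$. For $n-1$ in place of $n$ we have $N_0=n$ and $N_1=n+1$. So Lemma~\ref{lem:ideal} shows that $I_{n+1}X\subset I_nX$ is injective on mod $p$ homology. By Lemma~\ref{lem:golod}, so is $\Bar(\OO,A_n,\OO)\to\Bar(\OO,A_{n-1},\OO)$. Dually, $H_*(M(2n-2))\to H_*(M(2n))$ is onto. Every class of positive degree in $H_*(C(2n))$ is therefore represented in $sM(2n-2)$, where products vanish.
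\end{proof}

\section{Innermost cups and the proof of Theorem~\ref{thm:technical}}\label{sec:cups}

We use the complex of innermost cups of \cite{Sroka,BBRS}, with coefficients in a module. Let $G$ be a right module over the full subcategory of $\TL$ on $0,2,\dots,2n$. Thus $G$ consists of $R$-modules $G(2m)$ with an associative, unital action $G(2l)\otimes\TL(2l,2m)\to G(2m)$.

For a set $F$ of $q$ disjoint pairs of adjacent nodes in $\{1,\dots,2n\}$, let $R_F\in\TL(2n-2q,2n)$ be the diagram whose only cups are the right cups $F$. Right multiplication by $R_F$ identifies $\TL(2m,2n-2q)$ with the span of those diagrams in $\TL(2m,2n)$ which contain $F$. In particular, for $f\in F$ there is a unique diagram $R_{F,f}$ with $R_{F,f}R_{F\setminus f}=R_F$, and it has a single cup.

\begin{definition}
For $0\leq q\leq n$ let $\Inn_q(G)=\bigoplus_{|F|=q}G(2n-2q)$. If $F=\{f_1<\dots<f_q\}$, the differential $\delta$ maps the summand $F$ to the summand $F\setminus f_i$ by $g\mapsto(-1)^{i-1}gR_{F,f_i}$.
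\end{definition}

Two cups may be inserted in either order, so $\delta^2=0$.

\begin{lemma}[cf.\ \cite{Sroka,BBRS}]\label{lem:inn}
The complex $\Inn_*(\TL(2m,-))$ is acyclic if $m<n$. If $m=n$, it becomes acyclic on omitting the basis element $\id_{2n}$ from degree $0$.
\end{lemma}

\begin{proof}
The complex has a basis of pairs $(D,F)$, where $D$ is a diagram in $\TL(2m,2n)$ and $F$ is a set of innermost right cups of $D$. The differential fixes $D$ and forgets elements of $F$. The summand belonging to $D$ is a shifted augmented chain complex of a simplex, so it is acyclic provided that $D$ has an innermost right cup. By planarity this holds whenever $D$ has a right cup. For $m\leq n$, the only diagram without one is $\id_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Recall that $\D=\D_{n-1}$. Let $G$ be one of the following complexes of right modules: either $\D(0,-)$, or the submodule of $\D(2n,-)$ given by $G(2n)=\bar B$ and $G(2m)=\D(2n,2m)$ for $m<n$. We claim that right multiplication by $u$ induces isomorphisms
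\begin{equation}\label{eq:claim}
H_j(G(0))\xrightarrow{\ \cong\ }H_{j+n-1}(G(2n)).
\end{equation}

Consider the double complex with columns $\Inn_0(G),\dots,\Inn_n(G)$. Splitting off the last diagram of a word shows that, in each positive degree, $G$ is a direct sum of modules $\TL(2m,-)$ with $1\leq m<n$. In degree $0$ it is either $\TL(0,-)$, or $\TL(2n,-)$ with the identity omitted. By Lemma~\ref{lem:inn} every row is exact, so the total complex is acyclic.

The $0$-th column is $G(2n)$. The $n$-th is $G(0)$, indexed by the unique set of $n$ disjoint adjacent pairs. Every other column is a sum of complexes $G(2m)$ with $1\leq m<n$. These are acyclic, since $d(g\eps_m)=(-1)^{|g|}g$ for every cycle $g$. In the spectral sequence of the column filtration, the differential $d^n\colon H_j(G(0))\to H_{j+n-1}(G(2n))$ is therefore an isomorphism.

To evaluate $d^n$ on a cycle $g$, we apply $\delta$ a total of $n$ times, lifting along $d$ between consecutive applications. Up to an overall sign, each lift may be taken to be right multiplication by $\eps$. The result has one term for each order $\gamma(1),\dots,\gamma(n)$ in which the pairs $\{2i-1,2i\}$ can be removed from the index set. The diagrams $R_{F,f}$ met along the way are $o_{\gamma(1)},\dots,o_{\gamma(n)}$. The signs in $\delta$ count the inversions of $\gamma$, so their product is $\sgn(\gamma)$. Thus $d^n[g]=\pm[gu]$, which proves \eqref{eq:claim}.

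The first choice of $G$ gives the statement about $g\mapsto gu$. Applying $\sigma_\leftrightarrow$, which takes $u$ to $\pm v$, gives the statement about $g\mapsto vg$. Finally, $g\mapsto vgu$ is the composite of $g\mapsto vg$ with \eqref{eq:claim} for the second choice of $G$.
\end{proof}

\end{document}
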